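# Functions of perturbed $d$-tuples of commuting dissipative operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain Lipschitz type and Hölder type estimates in Schatten–von Neumann norms for functions of arbitrarily many commuting maximal dissipative operators, and of arbitrarily many commuting contractions. Such estimates were known for one and two operators, where they rest on dilation theorems that fail for three. We replace dilations by a paraproduct formula built from defect operators. The same formula shows that von Neumann's inequality for any number of commuting contractive matrices holds, up to a constant independent of their size, in every normalized Schatten–von Neumann norm with $p<\infty$.

## 1. Introduction

Let $L=(L_1,\dots,L_d)$ and $L'=(L'_1,\dots,L'_d)$ be $d$-tuples of commuting maximal dissipative operators. This paper is concerned with the inequalities

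$$\|f(L)-f(L')\|_{\mathbf S_p}\le \operatorname{const}\|f\|_{B^1_{\infty,1}}\max_j\|L_j-L_j'\|_{\mathbf S_p},\qquad 1\le p<\infty,\tag{1.1}$$

$$\|f(L)-f(L')\|_{\mathbf S_{p/\alpha}}\le \operatorname{const}\|f\|_{\Lambda_\alpha}\max_j\|L_j-L_j'\|^\alpha_{\mathbf S_p},\qquad 1<p<\infty,\ 0<\alpha<1,\tag{1.2}$$

for functions $f$ analytic in $\mathbb C_+^d$, and with their analogues for commuting contractions.

Estimates of this kind are known for self-adjoint and unitary operators ([Pe2], [AP1]), for tuples of commuting self-adjoint operators ([APPS], [NP], [KPSS]) and for a single dissipative operator ([AP2], [AP3]). The closest earlier works are Peller's paper [Pe3] on pairs of commuting contractions and the paper [AP4] of Aleksandrov and Peller on pairs of commuting dissipative operators. Both use double operator integrals with respect to the semi-spectral measures supplied by Andô's theorem [An].

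For $d\ge3$ this route is closed. Commuting unitary dilations need not exist [Pa], and von Neumann's inequality fails [Va]. Whether it holds up to a constant is recorded as an open problem in [Ha] and [HW]. The published upper bounds lose a power of the logarithm of the degree [Ha] or of the size of the matrices ([Pi], Ch. 4, following [Bo]).

We show that no such loss occurs in Schatten–von Neumann norms: **inequalities (1.1) and (1.2) hold for every $d$** (Theorems 7.2 and 8.1). Behind them is an inequality of von Neumann type (Theorem 5.1). If $T$ and $R$ are $d$-tuples of commuting contractions and $K\in\mathbf S_p$ satisfies $T_jK=KR_j$ for all $j$, then for every polynomial $g$

$$\|g(T)K\|_{\mathbf S_p}\le (Cp)^d\|g\|_\infty\|K\|_{\mathbf S_p}.$$

Taking $K=I$, we get $\big(\frac1n\operatorname{trace}|g(T)|^p\big)^{1/p}\le(Cp)^d\|g\|_\infty$ for commuting contractive $n\times n$ matrices.

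Notation is fixed in §2. In §3 we introduce the transformers that replace double operator integrals. The basic formula, which involves only one variable, is established in §4, and the von Neumann type inequality follows in §5. In §6 we pass from exact to approximate intertwining relations and prove the principal inequality. Dissipative operators are treated in §7 and Hölder classes in §8. In §9 we show that (1.1) for contractions remains true in the operator norm for $d=3$, while for $d\ge4$ that case would imply von Neumann's inequality up to a constant.

## 2. Besov spaces

We write $\|\cdot\|_p$ for the norm of $\mathbf S_p$ and $s_1\ge s_2\ge\cdots$ for singular values. The letter $C$ denotes absolute constants, while "const" may depend on $d$ and on the exponents involved.

All polynomials are analytic, their degree is counted in each variable separately, and $\|g\|_\infty$ is the maximum on the torus. A *matrix polynomial* has coefficients acting between finite-dimensional Hilbert spaces $E$ and $E'$, and $g(T)=\sum\hat g(\beta)\otimes T^\beta$. We do not distinguish between $A$ and $I_E\otimes A$.

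For a function $f$ on $\mathbb R^d$ with spectrum in $[0,\infty)^d$, let $f_n$, $n\in\mathbb Z$, be its Littlewood–Paley pieces, as in [AP4], §4. The spectrum of $f_n$ lies in $\{2^{n-1}\le|\xi|\le2^{n+1}\}$. The class $(B^1_{\infty,1})_+(\mathbb R^d)$ consists of those $f$ for which
$$\|f\|_{B^1_{\infty,1}}=\sum_n2^n\|f_n\|_\infty<\infty\quad\text{and}\quad\nabla f=\sum_n\nabla f_n.$$
For $f$ in the analytic Hölder class $(\Lambda_\alpha)_+(\mathbb R^d)$ we have $\|f_n\|_\infty\le\operatorname{const}2^{-n\alpha}\|f\|_{\Lambda_\alpha}$. In both cases $f=f(0)+\sum(f_n-f_n(0))$. The classes on $\mathbb T^d$ are defined similarly; there $f=\sum_{n\ge0}f_n$, and $f_n$ is a polynomial of degree at most $2^{n+1}$.

We also need a splitting in one variable. Let $V_m$ be the de la Vallée Poussin kernel: $\hat V_m=1$ on $[-2^m,2^m]$, $\hat V_m=0$ outside $(-2^{m+1},2^{m+1})$, and $\|V_m\|_{L^1}\le3$. Put
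$$g_{\le k}=g*V_{k+2},\qquad g_{(0)}=g_{\le0},\qquad g_{(k)}=g_{\le k}-g_{\le k-1}\quad(k\ge1).$$
If $\deg g\le2^n$, then $g=\sum_{k=0}^ng_{(k)}$. For $k\ge1$ the spectrum of $g_{(k)}$ lies in $(2\cdot 2^k,8\cdot2^k)$.

A polynomial will be called *$M$-regular* if its spectrum lies in $[M-1,9M]$. For $M=2^k$, both $g_{(k)}$ and $z^Mg_{\le k}$ are $M$-regular.

## 3. A class of transformers

Fix Hilbert spaces $\mathscr H$, $\mathscr H'$ and $p\in[1,\infty)$. A *system* $\Sigma$ consists of a finite measure space $\Omega$, operators $A_\omega$ on $\mathscr H$ and $B_\omega$ on $\mathscr H'$, and measures $\mu_\omega$ on a torus of total variation at most 1. Below, $\Omega$ is always a finite union of tori and the dependence on $\omega$ is continuous.

For a matrix polynomial $g$ and an operator $Y:\mathscr H'\to E\otimes\mathscr H$, put
$$\Sigma(g)Y=\int_\Omega\Big(\int g\,d\mu_\omega\Big)A_\omega YB_\omega\,d\omega .$$
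We associate with $\Sigma$ the numbers
$$c_\infty=\Big\|\int A_\omega A_\omega^*\Big\|^{1/2}\Big\|\int B_\omega^*B_\omega\Big\|^{1/2},\qquad c_1=\Big\|\int A_\omega^*A_\omega\Big\|^{1/2}\Big\|\int B_\omega B_\omega^*\Big\|^{1/2},$$
and $c_p(\Sigma)=c_1^{1/p}c_\infty^{1-1/p}$.

**Lemma 3.1.** *We have $\|\Sigma(g)Y\|_p\le c_p(\Sigma)\|g\|_\infty\|Y\|_p$.*

**Proof.** Let $\|g\|_\infty\le1$. The matrix $\int g\,d\mu_\omega$ commutes with $A_\omega$, so
$$|(\Sigma(g)Yx,y)|\le\|Y\|\int\|B_\omega x\|\,\|A_\omega^*y\|\,d\omega\le c_\infty\|Y\|\,\|x\|\,\|y\|.$$
If $Y=(\cdot,y)x$, then $\|\Sigma(g)Y\|_1\le\int\|A_\omega x\|\,\|B_\omega^*y\|\,d\omega\le c_1\|x\|\,\|y\|$. This gives the bound $c_1$ on $\mathbf S_1$. It remains to interpolate between $\mathbf S_1$ and the operator norm (see [GK]). ∎

A linear map $\Phi$ from polynomials of one variable to transformers is called *$\kappa$-admissible* if it is a finite sum of maps $g\mapsto\Sigma_\nu(g)$ with $\sum_\nu c_p(\Sigma_\nu)\le\kappa$. For maps $\Phi_1,\dots,\Phi_d$ and a matrix polynomial $g$ of $d$ variables, put
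$$(\Phi_1\otimes\dots\otimes\Phi_d)(g)=\sum_\beta\hat g(\beta)\,\Phi_1(z^{\beta_1})\cdots\Phi_d(z^{\beta_d}).$$
The factors need not commute.

**Lemma 3.2.** *If $\Phi_j$ is $\kappa_j$-admissible for each $j$, then the norm of $(\Phi_1\otimes\dots\otimes\Phi_d)(g)$ on $\mathbf S_p$ is at most $\kappa_1\cdots\kappa_d\|g\|_\infty$.*

**Proof.** The composition of two systems in different variables is the system with data $A_\omega A'_{\omega'}$, $B'_{\omega'}B_\omega$ and $\mu_\omega\otimes\mu'_{\omega'}$. Each of the four norms in the definition of $c_1$ and $c_\infty$ is submultiplicative under composition, and hence so is $c_p$. Apply Lemma 3.1 and sum. ∎

Let now $T$ and $R$ be contractions on $\mathscr H$ and $\mathscr H'$. Consider the commuting transformers $\lambda Y=TY$ and $\rho Y=YR$. For an $M$-regular polynomial $G$, put
$$G\langle M\rangle=\sum_m\hat G(m)\,\frac1M\sum_{v=0}^{M-1}\lambda^{m-v}\rho^v .$$
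With $a_M(z)=M^{-1/2}\sum_{u=0}^{9M}z^u$ and $b_M(z)=M^{-1/2}\sum_{v=0}^{M-1}z^v$, we have
$$G\langle M\rangle Y=\int_{\mathbb T}G(\zeta)\,a_M(\bar\zeta T)\,Y\,b_M(\bar\zeta R)\,dm(\zeta),\tag{3.1}$$
where $m$ is normalized Lebesgue measure. By orthogonality,
$$\int a_M(\bar\zeta T)a_M(\bar\zeta T)^*\,dm=\frac1M\sum_{u=0}^{9M}T^uT^{*u}\le10I,$$
and the same bound holds for the other three integrals in $c_1$ and $c_\infty$. Therefore, if $M=2^k$ and $U$, $V$ are contractions, the map
$$g\mapsto\big[\,Y\mapsto U\,(G\langle M\rangle Y)\,V\,\big],\qquad G=g_{(k)}\ \text{ or }\ G=z^Mg_{\le k},\tag{3.2}$$
is $C$-admissible.

The next lemma is a form of a known factorization argument; see [Pe1], [Pi] and [Ha].

**Lemma 3.3.** *Let $T$ be a $d$-tuple of commuting contractions, let $J\subset\{1,\dots,d\}$, and let $G$ be a matrix polynomial that is $M_j$-regular in $z_j$ for each $j\in J$. Then*
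$$G(T)=\mathcal R\,\Gamma\big((T_j)_{j\notin J}\big)\,\mathcal C,$$
*where $\Gamma$ is a matrix polynomial in the remaining variables, of no higher degree, $\|\Gamma\|_\infty\le\|G\|_\infty$, $\|\mathcal R\|\le10^{d/2}$, $\|\mathcal C\|\le1$, and $\mathcal CT_j=T_j\mathcal C$ for all $j$.*

**Proof.** Let $u$ and $v$ be multi-indices on $J$ with $0\le u_j\le9M_j$ and $0\le v_j<M_j$, and let $\mu=\prod_{j\in J} M_j^{-1/2}$. Take for $\mathcal R$ the row $(\mu T^u)_u$ and for $\mathcal C$ the column $(\mu T^v)_v$. Let $\Gamma(z')=(\hat G(u+v;z'))_{u,v}$, the coefficients being taken in the variables from $J$. This Hankel matrix is a corner of the operator of multiplication by $G(\cdot,z')$ on $L^2$, so $\|\Gamma\|_\infty\le\|G\|_\infty$. By regularity, each monomial of $G$ has exactly $\prod M_j$ representations in the form $u+v$. This gives the identity. ∎

Splitting a polynomial $g$ of degree at most $2^n$ in all variables and applying the lemma with $J=\{1,\dots,d\}$, we get $\|g(T)\|\le\operatorname{const}(n+1)^d\|g\|_\infty$. Thus for $f$ in $(B^1_{\infty,1})_+(\mathbb T^d)$ or $(\Lambda_\alpha)_+(\mathbb T^d)$, the series $f(T)=\sum f_n(T)$ converges in norm.

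## 4. A paraproduct formula in one variable

In this section $T$ and $R$ are single contractions. For a polynomial $g$ of degree at most $2^n$, put
$$g^\sharp=\sum_{k=0}^ng_{(k)}\langle2^k\rangle,$$
and let $g^\flat$ be the same expression with $\lambda$ and $\rho$ interchanged. If $TK=KR$, then $g^\sharp K=g^\flat K=g(T)K$.

The following estimate is the reason why $p<\infty$ behaves better than $p=\infty$.

**Lemma 4.1.** *Let $s\ge0$ and let $m_k$ be integers with $0\le m_k\le2^{k+1-s}$. Then*
$$\sum_{k\ge0}2^{-k}\sum_{u=0}^{9\cdot2^k}T^{*u}\big(I-T^{*m_k}T^{m_k}\big)T^u\le C2^{-s/2}I .$$

**Proof.** The operators $\delta_l=T^{*(l-1)}T^{l-1}-T^{*l}T^l$, $l\ge1$, are nonnegative, and $\sum\delta_l\le I$. The term with indices $k$, $u$ equals $2^{-k}\sum_{l=u+1}^{u+m_k}\delta_l$. For fixed $k$, the operator $\delta_l$ occurs at most $\min(l,m_k)\le(lm_k)^{1/2}$ times, and only if $l\le11\cdot2^k$. Its total coefficient is therefore at most
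$$2^{(1-s)/2}\sum_{k:\ 11\cdot2^k\ge l}(l2^{-k})^{1/2}\le C2^{-s/2}.\qquad∎$$

**Theorem 4.2.** *Put $D_k=\lambda^{2^k}-\rho^{2^k}$. There exist a $Cp$-admissible map $\mathcal P$ and $C$-admissible maps $\mathcal E_k$, $\mathcal E_k^\flat$ such that for every polynomial $g$ of degree at most $2^n$*
$$g^\sharp=\mathcal P(g)+\sum_{k=0}^n\mathcal E_k(g)D_k,\qquad g^\flat=\mathcal P(g)+\sum_{k=0}^n\mathcal E^\flat_k(g)D_k .$$

**Proof.** Put
$$t_k=T^{2^k},\quad r_k=R^{2^k},\quad P_k=t_k^*t_k,\quad Q_k=r_kr_k^*,\quad \mathcal V_kZ=t_k^*Z+(I-P_k)Zr_k^*.$$
For a bounded operator $Y$, let
$$G_k=g_{(k)}\langle2^k\rangle Y,\qquad Z_k=(z^{2^k}g_{\le k})\langle2^k\rangle Y,\qquad Z_k'=Z_k-t_kG_k .$$
Then $Z_0'=0$, and $Z'_k=(z^{2^k}g_{\le k-1})\langle2^k\rangle Y$ for $k\ge1$.

*Step 1: three identities.* Since $t_kG_k=G_kr_k+D_kG_k$,
$$G_k=\mathcal V_k(Z_k-Z'_k)+(I-P_k)G_k(I-Q_k)-(I-P_k)(D_kG_k)r_k^*.\tag{4.1}$$
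Next, $I-P_{k+1}=(I-P_k)+t_k^*(I-P_k)t_k$, and so for every $Z$
$$\mathcal V_{k+1}(t_kZ)=t_k^*P_kZ+(I-P_k)t_kZr_k^{*2}+t_k^*(I-P_k)t_k^2Zr_k^{*2}.$$
Substituting $t_kZ=Zr_k+D_kZ$ and $t_k^2Z=Zr_k^2+t_kD_kZ+(D_kZ)r_k$, we obtain
$$\mathcal V_kZ-\mathcal V_{k+1}(t_kZ)=t_k^*(I-P_k)Z(I-Q_{k+1})+(I-P_k)Z(I-Q_k)r_k^*-\mathcal W_kD_kZ,\tag{4.2}$$
where $\mathcal W_kZ=(I-P_k)Zr_k^{*2}+t_k^*(I-P_k)(t_kZ+Zr_k)r_k^{*2}$. Finally, splitting the average over $0\le v<2^{k+1}$ into two halves gives $Z'_{k+1}=\frac12(\lambda^{2^k}+\rho^{2^k})Z_k$, that is,
$$Z'_{k+1}=t_kZ_k-\tfrac12D_kZ_k.\tag{4.3}$$

*Step 2: summation by parts.* We have
$$\sum_{k=0}^n\mathcal V_k(Z_k-Z_k')=\mathcal V_nZ_n+\sum_{k<n}\big(\mathcal V_kZ_k-\mathcal V_{k+1}Z'_{k+1}\big).$$
Hence, by (4.1)–(4.3),
$$g^\sharp Y=\mathcal P(g)Y-\sum_{k\le n}(I-P_k)(D_kG_k)r_k^*+\sum_{k<n}\big(\tfrac12\mathcal V_{k+1}-\mathcal W_k\big)D_kZ_k,$$
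where
$$\begin{aligned}\mathcal P(g)Y=\mathcal V_nZ_n&+\sum_{k\le n}(I-P_k)G_k(I-Q_k)\\&+\sum_{k<n}t_k^*(I-P_k)Z_k(I-Q_{k+1})+\sum_{k<n}(I-P_k)Z_k(I-Q_k)r_k^*.\end{aligned}\tag{4.4}$$
The transformer $D_k$ commutes with every $G\langle M\rangle$. So the terms containing $D_k$ have the form $\mathcal E_k(g)D_kY$, where $\mathcal E_k$ is a combination of at most six maps (3.2) with coefficients $\pm1$ or $\frac12$. Thus $\mathcal E_k$ is $C$-admissible.

*Step 3: admissibility of $\mathcal P$.* The term $\mathcal V_nZ_n$ is a sum of two maps (3.2). Each of the three sums in (4.4) has the form $\sum_kU_k(G\langle2^k\rangle Y)V_k$, with $G$ as in (3.2).

Let $w=\lceil p\rceil$. We claim that there are finite decompositions $U_k=\sum_{\nu\ge0}U_{k,\nu}$ such that
$$\sum_kU_{k,\nu}U_{k,\nu}^*\le wI,\qquad U_{k,\nu}^*U_{k,\nu}\le I-T^{*m}T^m\ \text{ for some integer } m\in[0,2^{k+1-\nu w}].\tag{4.5}$$
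There are two cases.

- If $U_k=I-P_k$, put $P_l=I$ for $l<0$ and $U_{k,\nu}=P_{k-(\nu+1)w}-P_{k-\nu w}$. Then $U_{k,\nu}^2\le U_{k,\nu}\le I-P_{k-\nu w}$. In $\sum_kU_{k,\nu}$ each difference $P_{l-1}-P_l$ occurs at most $w$ times.
- If $U_k=t_k^*(I-P_k)$, a single term $\nu=0$ suffices, because $U_kU_k^*\le P_k-P_{k+1}$ and $U_k^*U_k\le I-P_k$.

The operators $V_k^*$ are of the same two forms for the contraction $R^*$, up to a shift of the index by one. So $V_k=\sum_{\nu'}V_{k,\nu'}$, where the $V^*_{k,\n u'}$ satisfy (4.5) with $R^*$ in place of $T$.

For fixed $\nu$ and $\nu'$, formula (3.1) gives a system indexed by the pairs $(k,\zeta)$, with
$$A_{k,\zeta}=U_{k,\nu}\,a_{2^k}(\bar\zeta T),\qquad B_{k,\zeta}=b_{2^k}(\bar\zeta R)\,V_{k,\nu'}.$$
The functionals $g\mapsto G(\zeta)$ have norm at most 6, and this factor is absorbed in the constants. The first inequality in (4.5) gives $c_\infty\le Cw$. The second one and Lemma 4.1 give
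$$\sum_k\int A_{k,\zeta}^*A_{k,\zeta}\,dm=\sum_k2^{-k}\sum_{u=0}^{9\cdot2^k}T^{*u}U_{k,\nu}^*U_{k,\nu}T^u\le C2^{-\nu w/2}I.$$
In the same way $\sum_k\int B_{k,\zeta}B_{k,\zeta}^*\,dm\le C2^{-\nu'w/2}I$. Hence $c_1\le C2^{-(\nu+\nu')w/4}$. Since $w\ge p$, it follows that $c_p\le Cw\,2^{-(\nu+\nu')/4}$. Summing over $\nu$ and $\nu'$, we see that $\mathcal P$ is $Cp$-admissible.

*Step 4: the formula for $g^\flat$.* Let $h_l=\sum_{u+v=l}\lambda^u\rho^v$ and $h_{-1}=0$, so that $(\lambda-\rho)h_l=\lambda^{l+1}-\rho^{l+1}$. For $m\ge M-1$,
$$\sum_{v=0}^{M-1}\big(\lambda^{m-v}\rho^v-\rho^{m-v}\lambda^v\big)=h_{M-1}\big(\lambda^{m-M+1}-\rho^{m-M+1}\big)=h_{m-M}\big(\lambda^M-\rho^M\big).$$
Consequently $g^\sharp-g^\flat=\sum_k\mathcal H_k(g)D_k$, where, with $M=2^k$,
$$\mathcal H_k(g)Y=\int_{\mathbb T}\bar\zeta^{M}g_{(k)}(\zeta)\,a_M(\bar\zeta T)\,Y\,a_M(\bar\zeta R)\,dm(\zeta).$$
These maps are $C$-admissible, and we put $\mathcal E_k^\flat=\mathcal E_k-\mathcal H_k$. ∎

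## 5. A von Neumann type inequality

From now on $T$ and $R$ are $d$-tuples of commuting contractions on $\mathscr H$ and $\mathscr H'$. The transformers $\lambda_jY=T_jY$ and $\rho_jY=YR_j$ all commute. Put $\nabla_j^{[u]}=\lambda_j^u-\rho_j^u$.

For a matrix polynomial $g$ of degree at most $2^n$, define $g^\sharp$ and $g^\flat$ as the tensor products of the one-variable maps of §4. Let $\mathcal P=\mathcal P_1\otimes\dots\otimes\mathcal P_d$, where $\mathcal P_j$ is given by Theorem 4.2 for the pair $(T_j,R_j)$.

We expand $g^\sharp$ by Theorem 4.2, one variable after another, from left to right. When a factor $\nabla_j^{[2^k]}$ appears, the factors to its right have not yet been expanded. They are polynomials in the $\lambda_l$ and $\rho_l$, so $\nabla_j^{[2^k]}$ can be moved to the right end. This yields
$$g^\sharp=\mathcal P(g)+\sum_{J\ne\varnothing}\ \sum_{k\in\{0,\dots,n\}^J}\Phi_{J,k}(g)\prod_{j\in J}\nabla_j^{[2^{k_j}]}.\tag{5.1}$$
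Here $J$ runs over subsets of $\{1,\dots,d\}$, and $\Phi_{J,k}$ is the tensor product of the maps $\mathcal E_{k_j}$ for $j\in J$ and $\mathcal P_j$ for $j\notin J$. By Lemma 3.2,
$$\|\mathcal P(g)\|_{\mathbf S_p\to\mathbf S_p}\le(Cp)^d\|g\|_\infty,\qquad\|\Phi_{J,k}(g)\|_{\mathbf S_p\to\mathbf S_p}\le(Cp)^d\|g\|_\infty.\tag{5.2}$$
The transformer $g^\flat$ has an expansion of the same form, *with the same first term* $\mathcal P(g)$.

**Theorem 5.1.** *Let $1\le p<\infty$. Suppose that $K\in\mathbf S_p$ and $T_jK=KR_j$ for $1\le j\le d$. Then for every polynomial $g$*
$$\|g(T)K\|_p\le(Cp)^d\|g\|_\infty\|K\|_p .$$

**Proof.** We have $g^\sharp K=g(T)K$ and $\nabla_j^{[u]}K=0$. Hence $g(T)K=\mathcal P(g)K$ by (5.1), and the result follows from (5.2). ∎

**Corollary 5.2.** *If $T_1,\dots,T_d$ are commuting contractive $n\times n$ matrices, then*
$$\Big(\frac1n\operatorname{trace}|g(T)|^p\Big)^{1/p}\le(Cp)^d\|g\|_\infty,\qquad s_k(g(T))\le C^d\Big(1+\log\frac nk\Big)^d\|g\|_\infty .$$

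**Proof.** For the first inequality, take $R=T$ and $K=I$. It implies $s_k(g(T))\le(n/k)^{1/p}(Cp)^d\|g\|_\infty$. Choose $p=1+\log(n/k)$. ∎

For $k=1$ this recovers the logarithmic bound of [Pi], Ch. 4.

## 6. The principal inequality

Let $N=2^n$ and $0<\gamma\le1$. For a bounded operator $X$, put
$$[X]_\gamma=\max_j\ \max_{1\le u\le N}\Big(\frac Nu\Big)^\gamma\big\|T_j^uX-XR_j^u\big\|_p .$$

**Theorem 6.1.** *Let $1\le p<\infty$ and let $g$ have degree at most $N$. The following inequalities hold with constants depending only on $d$, $p$ and $\gamma$.*

(a) *If $g$ is a matrix polynomial and $X\in\mathbf S_p$, then*
$$\|g(T)X\|_p\le\operatorname{const}\|g\|_\infty\big(\|X\|_p+[X]_\gamma\big).$$

(b) *If $g$ is a scalar polynomial and $X$ is bounded, then*
$$\|g(T)X-Xg(R)\|_p\le\operatorname{const}\|g\|_\infty[X]_\gamma.$$

**Proof.** Assume that $\|g\|_\infty\le1$. For $k\in\{0,\dots,n\}^J$ put $\theta_k=2^{\min_jk_j-n}$. At most $d(m+1)^{d-1}$ indices $k$ satisfy $\theta_k=2^{-m}$, and so
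$$\sum_k\theta_k^\varepsilon\le\operatorname{const}(d,\varepsilon)\qquad\text{for every }\varepsilon>0.\tag{6.1}$$
Suppose that $Y=\prod_{j\in J}\nabla_j^{[u_j]}X$ with $u_j\le2^{k_j}$. We estimate one factor by means of $[X]_\gamma$ and each of the others by 2. This gives
$$\|Y\|_p\le2^d\theta_k^\gamma[X]_\gamma,\qquad\big\|\nabla_l^{[u]}Y\big\|_p\le2^d\min(\theta_k,u/N)^\gamma[X]_\gamma\quad(u\le N).$$
Since $\min(a,b)^\gamma\le (ab)^{\gamma/2}$, it follows that
$$\|Y\|_p+[Y]_{\gamma/2}\le2^{d+1}\theta_k^{\gamma/2}[X]_\gamma.\tag{6.2}$$
Together with (5.1), (5.2) and (6.1), this implies
$$\|g^\sharp X-\mathcal P(g)X\|_p+\|g^\flat X-\mathcal P(g)X\|_p\le\operatorname{const}[X]_\gamma.\tag{6.3}$$

We now argue by induction on $d$. For zero variables (a) is trivial. Assume that (a) holds for fewer than $d$ variables and for all $\gamma$. We shall show that, for matrix polynomials $g$ and bounded $X$,
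$$\|g(T)X-g^\sharp X\|_p\le\operatorname{const}[X]_\gamma.\tag{6.4}$$

In one variable, the definition of $g^\sharp$ gives
$$g^\sharp=g(\lambda)-\sum_{k=1}^n2^{-k}\sum_{u=0}^{2^k-1}\big(z^{-u}g_{(k)}\big)(\lambda)\,\big(\lambda^u-\rho^u\big).$$
The polynomials $z^{-u}g_{(k)}$ occurring here are $2^k$-regular. Take the tensor product of these identities over the $d$ variables; this time all factors commute. We obtain
$$g^\sharp X-g(T)X=\sum_{J\ne\varnothing}(-1)^{|J|}\sum_{k\in\{1,\dots,n\}^J}\ \operatorname*{average}_{0\le u_j<2^{k_j}}\ G_{k,u}(T)\,Y_{u},\qquad Y_u=\prod_{j\in J}\nabla_j^{[u_j]}X.$$
Here $G_{k,u}$ is $2^{k_j}$-regular in $z_j$ for $j\in J$, has degree at most $N$, and satisfies $\|G_{k,u}\|_\infty\le6^d$.

By Lemma 3.3, $G_{k,u}(T)Y_u=\mathcal R\,\Gamma((T_j)_{j\notin J})\,\mathcal CY_u$. The operator $\mathcal C$ is a contraction that intertwines the $T_j$, so $\mathcal CY_u$ also satisfies (6.2). The matrix polynomial $\Gamma$ depends on fewer than $d$ variables. The induction hypothesis, with $\gamma/2$ in place of $\gamma$, yields
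$$\|G_{k,u}(T)Y_u\|_p\le\operatorname{const}\theta_k^{\gamma/2}[X]_\gamma .$$
Summing over $k$ by (6.1), we get (6.4).

Statement (a) for $d$ variables follows from (6.4), (6.3) and (5.2). This completes the induction.

To prove (b), apply (6.4) to the tuples $R^*$, $T^*$, the operator $X^*$ and the polynomial $\overline{g(\bar z)}$. Taking adjoints, we get
$$\|Xg(R)-g^\flat X\|_p\le\operatorname{const}[X]_\gamma.$$
Combine this with (6.4) and (6.3). The term $\mathcal P(g)X$, which need not belong to $\mathbf S_p$, cancels. ∎

**Theorem 6.2.** *Let $1\le p<\infty$ and $f\in(B^1_{\infty,1})_+(\mathbb T^d)$. For arbitrary $d$-tuples $T$ and $R$ of commuting contractions and every bounded operator $X$,*
$$\|f(T)X-Xf(R)\|_p\le\operatorname{const}\|f\|_{B^1_{\infty,1}}\max_j\|T_jX-XR_j\|_p .$$

**Proof.** By telescoping, $[X]_1\le N\max_j\|T_jX-XR_j\|_p$. Apply Theorem 6.1 (b) to each $f_n$ with $N=2^{n+1}$, and sum over $n$. ∎

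## 7. Commuting dissipative operators and functional calculus

Let $L_1,\dots,L_d$ be maximal dissipative operators with commuting resolvents. They generate commuting contraction semigroups $e^{\mathrm itL_j}$, $t\ge0$. If $f(x)=\int e^{\mathrm i(t,x)}d\mu(t)$ for a finite measure $\mu$ on $[0,\infty)^d$, then the Hille–Phillips calculus defines $f(L)=\int\prod_je^{\mathrm it_jL_j}\,d\mu(t)$.

No semi-spectral measure is available, so we extend this calculus by means of Theorem 6.1. The operators $f(L)$ will be defined on the intersection $\mathscr D_L$ of the domains of the $L_j$. This intersection contains the dense subspace $\mathscr D_L^0=\operatorname{Range}\prod_j(L_j+\mathrm iI)^{-1}$, and it does not change under bounded perturbations.

Let $f$ be a bounded function with spectrum in $[0,\sigma]^d$. Put $\varphi(t)=\big((e^{\mathrm it}-1)/(\mathrm it)\big)^2$ and $\varphi_m(x)=\prod_j\varphi(x_j/m)$, and consider the Levitan polynomials
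$$f^{[m]}(x)=\sum_{\nu\in\mathbb Z^d}(f\varphi_m)(x+2\pi m\nu).$$
Since $\sum_{\nu\in\mathbb Z}|\varphi(t+2\pi\nu)|=1$, we have $\|f^{[m]}\|_\infty\le\|f\|_\infty$, and $f^{[m]}\to f$ locally uniformly. By the Poisson summation formula, $f^{[m]}$ is a polynomial in $e^{\mathrm ix_1/m},\dots,e^{\mathrm ix_d/m}$ of degree at most $m\sigma+2$.

Let $L'$ be a second commuting tuple. Theorem 6.1 (b), applied to $T_j=e^{\mathrm iL_j/m}$ and $R_j=e^{\mathrm iL'_j/m}$, shows that for large $m$
$$\|f^{[m]}(L)X-Xf^{[m]}(L')\|_p\le\operatorname{const}\|f\|_\infty\max_j\sup_{0<t\le3\sigma}\Big(\frac\sigma t\Big)^\gamma\big\|e^{\mathrm itL_j}X-Xe^{\mathrm itL_j'}\big\|_p.\tag{7.1}$$

**Lemma 7.1.** *For $x\in\mathscr D_L$ the limit $f(L)x=\lim_mf^{[m]}(L)x$ exists, and*
$$\|f(L)x-f(0)x\|\le\operatorname{const}\min(\sigma,\sigma^\gamma)\|f\|_\infty\big(\|x\|+\max_j\|L_jx\|\big).\tag{7.2}$$
*If $L_j-L_j'\in\mathbf S_p$ for all $j$, then $f(L)-f(L')$ extends to an operator of class $\mathbf S_p$, and*
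$$\|f(L)-f(L')\|_p\le\operatorname{const}\|f\|_\infty\max_j\sup_{0<t\le3\sigma}\Big(\frac\sigma t\Big)^\gamma\big\|e^{\mathrm itL_j}-e^{\mathrm itL_j'}\big\|_p.\tag{7.3}$$

**Proof.** In (7.1) take $\mathscr H'=\mathbb C$, $L'=0$ and $X1=x$. We have $\|e^{\mathrm itL_j}x-x\|\le\min(2,t)(\|x\|+\|L_jx\|)$. So (7.2) holds for the functions $f^{[m]}$, uniformly in large $m$.

Put $\varkappa(x)=\prod_j(x_j+\mathrm i)^{-1}$. By Bernstein's inequality and dominated convergence, $\varkappa f^{[m]}\to\varkappa f$ in every Sobolev space $W^{k,2}(\mathbb R^d)$. Hence the Fourier transforms converge in $L^1$, and $f^{[m]}(L)\varkappa(L)\to(\varkappa f)(L)$ in norm. Thus the limit exists on $\mathscr D^0_L$.

For $x\in\mathscr D_L$, the vectors $\prod_j(I-\mathrm i\varepsilon L_j)^{-1}x$ belong to $\mathscr D_L^0$ and tend to $x$ in the graph norm as $\varepsilon\to0$. The uniform bound now gives convergence on $\mathscr D_L$, together with (7.2). Inequality (7.3) follows from (7.1) with $X=I$, by the lower semicontinuity of the $\mathbf S_p$ norm. ∎

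For $f$ in $(B^1_{\infty,1})_+(\mathbb R^d)$ or $(\Lambda_\alpha)_+(\mathbb R^d)$, we put
$$f(L)x=f(0)x+\sum_{n\in\mathbb Z}\big(f_n(L)-f_n(0)I\big)x,\qquad x\in\mathscr D_L.$$
The series converges absolutely by (7.2); in the Hölder case we take $\gamma<\alpha$.

The following theorem is the main result of the paper.

**Theorem 7.2.** *Let $d\ge1$, $1\le p<\infty$ and $f\in(B^1_{\infty,1})_+(\mathbb R^d)$. Suppose that $L$ and $L'$ are $d$-tuples of commuting maximal dissipative operators such that $L_j-L'_j\in\mathbf S_p$ for all $j$. Then $f(L)-f(L')$ extends to an operator of class $\mathbf S_p$, and (1.1) holds with a constant that depends only on $d$ and $p$.*

**Proof.** Duhamel's formula
$$e^{\mathrm itL_j}-e^{\mathrm itL_j'}=\mathrm i\int_0^te^{\mathrm isL_j}(L_j-L_j')e^{\mathrm i(t-s)L_j'}\,ds\tag{7.4}$$
shows that the left-hand side has $\mathbf S_p$ norm at most $t\|L_j-L_j'\|_p$. By (7.3) with $\gamma=1$,
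$$\|f_n(L)-f_n(L')\|_p\le\operatorname{const}2^n\|f_n\|_\infty\max_j\|L_j-L_j'\|_p .$$
It remains to sum over $n$. ∎

## 8. Hölder type estimates

In [AP1] Hölder type estimates are derived from Lipschitz type estimates and the inequality $\|f_n(A)\|\le\|f_n\|_\infty$. That inequality is not available here. Instead we use Theorem 6.1 with a small exponent $\gamma$.

**Theorem 8.1.** *Let $0<\alpha<1$, $1<p<\infty$ and $f\in(\Lambda_\alpha)_+(\mathbb R^d)$. If $L$ and $L'$ are $d$-tuples of commuting maximal dissipative operators with $L_j-L_j'\in\mathbf S_p$ for all $j$, then $f(L)-f(L')$ extends to an operator of class $\mathbf S_{p/\alpha}$, and (1.2) holds. The same is true for commuting contractions and $f\in(\Lambda_\alpha)_+(\mathbb T^d)$.*

**Proof.** Let $\|f\|_{\Lambda_\alpha}\le1$, and put
$$\beta_k=\max_j\frac1k\sum_{l\le k}s_l(L_j-L_j').$$
By Hardy's inequality, $\sum_k\beta_k^p\le\operatorname{const}\max_j\|L_j-L_j'\|_p^p$. Applying Ky Fan norms to (7.4), we get
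$$s_k\big(e^{\mathrm itL_j}-e^{\mathrm itL_j'}\big)\le\min(2,t\beta_k).$$

Choose $q_0$, $q_1$ and $\gamma>0$ so that $p<q_0<p/\alpha<q_1$ and $\gamma q_1<p$. Put $\psi(t)=\min(t,t^\gamma)$. Then $(\sigma/t)^\gamma\min(2,t\beta)\le3\psi(\sigma\beta)$ for $0<t\le3\sigma$. Set
$$Z_n=f_n(L)-f_n(L'),\qquad \eta_n=2^{-np}\sum_k\big(\psi(2^n\beta_k)^{q_0}+\psi(2^n\beta_k)^{q_1}\big).$$
Inequality (7.3), used in $\mathbf S_{q_0}$ and in $\mathbf S_{q_1}$, gives
$$\|Z_n\|_{q_i}\le\operatorname{const}2^{n(p/q_i-\alpha)}\eta_n^{1/q_i},\qquad i=0,1.\tag{8.1}$$
Since $\gamma q_i<p<q_i$, summing geometric series in $n$ we get $\sum_n\eta_n\le\operatorname{const}\sum_k\beta_k^p$.

Put $\varepsilon_0=p/q_0-\alpha>0$ and $\varepsilon_1=\alpha-p/q_1>0$. By (8.1), the series $\sum_{n\le m}Z_n$ converges in $\mathbf S_{q_0}$, and $\sum_{n>m}Z_n$ converges in $\mathbf S_{q_1}$. Their sum $Z$ extends $f(L)-f(L')$.

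Let $N_m$ be the number of singular values of $Z$ that exceed $2^{1-m\alpha}$. Then
$$N_m\le2^{m\alpha q_0}\Big\|\sum_{n\le m}Z_n\Big\|_{q_0}^{q_0}+2^{m\alpha q_1}\Big\|\sum_{n>m}Z_n\Big\|_{q_1}^{q_1}.$$
By (8.1),
$$2^{-mp}N_m\le\operatorname{const}\Big(\sum_{n\le m}2^{-(m-n)\varepsilon_0}\eta_n^{1/q_0}\Big)^{q_0}+\operatorname{const}\Big(\sum_{n>m}2^{-(n-m)\varepsilon_1}\eta_n^{1/q_1}\Big)^{q_1}.$$
Young's inequality for convolutions now yields
$$\|Z\|_{p/\alpha}^{p/\alpha}\le\operatorname{const}\sum_{m\in\mathbb Z}2^{-mp}N_m\le\operatorname{const}\sum_n\eta_n\le\operatorname{const}\max_j\|L_j-L_j'\|_p^p,$$
which is (1.2).

For contractions, define $\beta_k$ from the differences $T_j-R_j$. Telescoping gives $s_k(T_j^u-R_j^u)\le\min(2,u\beta_k)$, and the same proof works with Theorem 6.1 (b) in place of (7.3). ∎

## 9. The case of the operator norm

The restriction $p<\infty$ comes from Step 3 of the proof of Theorem 4.2. The following result shows what its removal would mean.

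**Theorem 9.1.** *For $d=3$, Theorem 6.2 also holds in the operator norm. If it holds in the operator norm for some $d\ge4$, then von Neumann's inequality holds up to a constant for $d-1$ commuting contractions.*

**Proof.** Let $d=3$. We use the following fact, due to Hartz [Ha]. If the spectrum of $G$ lies in $\{2^{n-1}\le|\xi|\le2^{n+1}\}$, then $\|G(T)\|\le C\|G\|_\infty$ for every triple $T$ of commuting contractions. Indeed, $G$ is a sum of boundedly many polynomials of norm at most $C\|G\|_\infty$, each of which is regular in one of the variables. To each of them we can apply Lemma 3.3 and Andô's theorem.

Let $\delta>\max_j\|T_jX-XR_j\|$ and $\varepsilon=2^{-n}/\delta$. The operators
$$\tilde T_j=\begin{pmatrix}I&-\varepsilon X\\0&I\end{pmatrix}\begin{pmatrix}T_j&0\\0&R_j\end{pmatrix}\begin{pmatrix}I&\varepsilon X\\0&I\end{pmatrix}=\begin{pmatrix}T_j&\varepsilon(T_jX-XR_j)\\0&R_j\end{pmatrix}$$
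commute, and their norms are at most $r=1+2^{-n}$. Apply the above fact to $G(z)=f_n(rz)$ and the triple $\tilde T/r$. Since $\|G\|_\infty\le C\|f_n\|_\infty$, the upper right entry of $f_n(\tilde T)$ satisfies
$$\varepsilon\|f_n(T)X-Xf_n(R)\|\le C\|f_n\|_\infty.$$
Summing over $n$ proves the first assertion.

For the second assertion, let $g$ be a polynomial of $d-1$ variables, and let $N\ge1$ be at least its total degree. Put $f=z_d^Ng$, so that $\|f\|_{B^1_{\infty,1}}\le\operatorname{const}N\|g\|_\infty$. Take $X=I$, $R_j=T_j$ for $j<d$, $T_d=I$ and $R_d=e^{\mathrm i\pi/N}I$. Then
$$f(T)-f(R)=2g(T_1,\dots,T_{d-1}),\qquad\|T_d-R_d\|\le\pi/N.$$
Hence $\|g(T_1,\dots,T_{d-1})\|\le\operatorname{const}\|g\|_\infty$. ∎

**Remark.** For commuting self-adjoint operators and $1<p<\infty$, the Besov class in (1.1) can be replaced by the class of all Lipschitz functions [KPSS]. The argument above does not give this improvement for dissipative tuples, because it sums the Littlewood–Paley pieces absolutely.
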